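\documentclass{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eul}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Eulerian Bases for the Generic Constant Term Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their study of Sturmfels's conjecture on constant terms of powers of a Laurent polynomial, Erman, Smith and V\'arilly-Alvarado asked whether a certain generic Artinian quotient of a ring of $\bC^*$-invariants always has an Eulerian number as its dimension. We show that it does, by attaching to each permutation with a prescribed number of ascents an explicit monomial and proving that these monomials form a basis. The same construction gives a basis indexed by permutations for the generic version of Sturmfels's affine ideal. We also show that the Hilbert polynomial of the quotient specializes, at roots of unity, to the generalized Eulerian numbers that count sparse solutions. Sturmfels's conjecture itself is not proved here.
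\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{Constant terms of powers}
Fix integers $m,n\ge1$ and set $N=m+n$. Consider the Laurent polynomial
$$f(z)=x_{-m}z^{-m}+x_{-m+1}z^{-m+1}+\dots+x_nz^n,$$
and let $c_k$ be the constant term of $f^k$. Duistermaat and van der Kallen \cite{DK} proved that for complex coefficients with $x_{-m}x_n\neq0$, some $c_k$ with $k\geq1$ is nonzero. A conjecture of Sturmfels (\cite[Section 2.5]{Stu}, \cite[Conjecture 1]{ESV}) predicts that one can take $k\le N$.

Give $S=\bC[x_{-m},\dots,x_n]$ the bigrading $\deg x_j=(1,j)$, and put
$$R=\bigoplus_{k\ge0}R_k,\qquad R_k=S_{(k,0)}.$$
This is the ring of invariants for the rescaling of $z$, and $c_k\in R_k$. Let $\bar S=\bC[x_{-m+1},\dots,x_{n-1}]$, and write $p\mapsto\bar p$ for the homomorphism $S\to\bar S$ that sets $x_{-m}=x_n=1$. Sturmfels also asked for the degree of the ideal $I_{m,n}=(\bar c_1,\dots,\bar c_{N-1})$.

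\subsubsection{Eulerian numbers}
Let $\cE_{m,n}$ be the set of permutations of $\{1,\dots,N-1\}$ with exactly $m-1$ ascents. Its cardinality is the Eulerian number $\eul{N-1}{m-1}$. Erman, Smith and V\'arilly-Alvarado \cite{ESV} showed by toric intersection theory that, if Sturmfels's conjecture holds, this number is the degree of $I_{m,n}$. Unconditionally, they obtained the same number as the degree of the scheme cut out by generic forms $g_k\in R_k$, $1\le k\le N-1$.

They closed with two combinatorial questions \cite[Section 4.2]{ESV}.
\begin{itemize}
\item[(Q1)] Is there an explicit basis of $\bar S/I_{m,n}$ together with a bijection to $\cE_{m,n}$?
\item[(Q2)] For generic $g_k\in R_k$, does
$$\sum_{j\ge0}\dim_\bC\big(S/(g_1,\dots,g_N)\big)_{(j,0)}=\eul{N-1}{m-1}$$
hold for all $m$ and $n$?
\end{itemize}
The left-hand side in (Q2) is the dimension of $R/(g_1,\dots,g_N)R$. In this paper we answer (Q2) affirmatively, with a bijective proof that also determines each summand. We answer (Q1) when the constant terms are replaced by generic forms.

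\subsection{Staircases and half-open decompositions}
We work with the explicit forms
\begin{equation}\label{eqn:theta}
\theta_1=x_0,\qquad \theta_k=\sum_{\substack{a+b=k\\1\le a\le m,\ 1\le b\le n}}x_{-a}^{\,b}\,x_b^{\,a}\in R_k\qquad(2\le k\le N).
\end{equation}
The degrees $a+b$ of these monomials already play a role in the dimension estimates of \cite[Section 3]{ESV}. Their exponents span a cone over a product of two simplices. Each maximal cone of the staircase triangulation contains exactly one of these monomials in each degree $2,\dots,N$. The staircases are also the lattice paths traced by the numbers of ascents and descents when a permutation is built by inserting $1,2,3,\dots$ in turn. We match the choices made during insertion with the lattice points in a half-open parallelepiped of the corresponding cone.

The tools are classical. Standard forms come from the north-west corner rule and the Monge property \cite{Hof}. Half-open parallelepipeds are used as in \cite{Sta}, and the passage from a shelling to a module basis follows the idea of \cite{KK,Gar}. We prove what we need directly. The ring $R$ is Cohen--Macaulay by Hochster's theorem \cite{Hoc}, which together with the degree computation of \cite{ESV} offers another route to the numerical equality in (Q2), though not to a basis.

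\subsection{Main results}
In Section \ref{sec:perm} we attach to each $\pi\in\cE_{m,n}$ explicit monomials $u_\pi\in R$ and $v_\pi\in\bar S$. Define
$$H_{m,n}(q)=\sum_{\pi\in\cE_{m,n}}q^{\deg u_\pi}.$$

\subsubsection{The graded quotient}

\begin{theorem}\label{thm:graded}
Let $g_k\in R_k$, $1\le k\le N$, be generic, or let $g_k=\theta_k$. Then $g_1,\dots,g_N$ are algebraically independent and
$$R=\bigoplus_{\pi\in\cE_{m,n}}\bC[g_1,\dots,g_N]\,u_\pi .$$
In particular, $R/(g_1,\dots,g_N)$ has basis $\{u_\pi\}$, Hilbert series $H_{m,n}(q)$, and dimension $\eul{N-1}{m-1}$.
\end{theorem}

\subsubsection{The affine quotient}

\begin{theorem}\label{thm:affine}
Let $g_k\in R_k$, $1\le k\le N-1$, be generic, or let $g_k=\theta_k$. Then $\{v_\pi\}_{\pi\in\cE_{m,n}}$ is a basis of $\bar S/(\bar g_1,\dots,\bar g_{N-1})$.
\end{theorem}

\subsubsection{Roots of unity}
For $d\mid N$, the generalized Eulerian number $\eul{N-1}{m-1}_{d}$ is defined in \cite[Section 3]{ESV}, where it counts the solutions of the generic system that involve only $x_{-m},x_{-m+d},\dots,x_n$. Write it as $A_d(m,n)$. If $N=d$, it is $1$ when $\gcd(m,d)=1$ and $0$ otherwise. For $N>d$ it is given by
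\begin{equation}\label{eqn:recursion}
A_d(m,n)=m\,A_d(m,n-d)+n\,A_d(m-d,n),
\end{equation}
where terms with a non-positive argument are zero. These numbers are all values of one polynomial.

\begin{theorem}\label{thm:roots}
If $d\mid N$ and $\zeta$ is a primitive $d$-th root of unity, then $H_{m,n}(\zeta)=A_d(m,n)$.
\end{theorem}

\subsection{Future work}
Our results fall short of Sturmfels's conjecture, and of (Q1) for the ideal $I_{m,n}$ itself. We do not know whether $(c_1,\dots,c_N)$ lies in the Zariski open sets on which Theorems \ref{thm:graded} and \ref{thm:affine} hold. Remark \ref{rem:constant} shows that the conjecture would imply that $R/(c_1,\dots,c_N)$ has Hilbert series $H_{m,n}(q)$.

\subsection{Outline of the paper}
In Section \ref{sec:arrays} we encode monomials by arrays supported on staircases. In Section \ref{sec:perm} we construct $u_\pi$ and $v_\pi$. In Section \ref{sec:bases} we prove Theorems \ref{thm:graded} and \ref{thm:affine}. In Section \ref{sec:roots} we prove Theorem \ref{thm:roots}.

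\section{Monomials and staircases}\label{sec:arrays}
In this section, we give a normal form for the monomials that do not involve $x_0$. We treat $R$ and $\bar S$ together, and refer to them as the \emph{graded case} and the \emph{affine case}.

\subsection{Arrays}
Order the cells $(a,b)\in\{1,\dots,m\}\times\{1,\dots,n\}$ componentwise. We call $a$ the row and $b$ the column of the cell.
\begin{itemize}
\item In the graded case, $P$ is the set of all cells, and all rows and columns are called \emph{active}.
\item In the affine case, $P$ is the set of cells other than $(m,n)$. The active rows are those with $a<m$, and the active columns are those with $b<n$.
\end{itemize}
An \emph{array} is a function $\mu:P\to\bZ_{\ge0}$. Its \emph{margins} are the sums $r_a$ over the active rows and $s_b$ over the active columns. It is \emph{admissible} if $a\mid r_a$ and $b\mid s_b$ for all active $a$ and $b$. In that case we set
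$$x(\mu)=\prod_{a\text{ active}}x_{-a}^{\,r_a/a}\prod_{b\text{ active}}x_b^{\,s_b/b}.$$
In the graded case $x(\mu)\in R$, because $\sum r_a=\sum s_b$.

Every monomial of $R$ (resp.\ $\bar S$) that does not involve $x_0$ has the form $x(\mu)$. Indeed, in the graded case any non-negative integer margins with equal totals are attained by some array. In the affine case, put $r_a$ in cell $(a,n)$ and $s_b$ in cell $(m,b)$.

Let $\delta_{(a,b)}$ be the array with entry $ab$ in cell $(a,b)$ and zero elsewhere. Set $L=N$ in the graded case and $L=N-1$ in the affine case. For $2\le k\le L$, the polynomial
\begin{equation}\label{eqn:thetaarray}
t_k=\sum_{(a,b)\in P,\ a+b=k}x(\delta_{(a,b)})
\end{equation}
equals $\theta_k$ in the graded case and $\bar\theta_k$ in the affine case.

\subsection{Standard arrays}
An array is \emph{standard} if its support is a chain. Define the \emph{cost} of an array by
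$$\Phi(\mu)=\sum_{(a,b)\in P}\varphi_{ab}\,\mu_{ab},\qquad \varphi_{ab}=\frac{a+b-1}{ab}.$$
It takes values in $\frac1{m!\,n!}\bZ_{\ge0}$. Note that $\Phi(\delta_{(a,b)})=a+b-1$, so all terms of \eqref{eqn:thetaarray} have the same cost.

\begin{lemma}\label{lem:standard}
For every array $\mu$ there is a unique standard array $\mu^\circ$ with the same margins. If $\mu$ is not standard, then $\Phi(\mu^\circ)<\Phi(\mu)$.
\end{lemma}

\begin{proof}
Suppose that $\supp\mu$ contains $(a,b)$ and $(a',b')$ with $a<a'$ and $b'<b$. Subtract $1$ from these two entries, and add $1$ to the entries at $(a,b')$ and $(a',b)$. The margins are unchanged, and the cost drops by
$$\varphi_{ab}+\varphi_{a'b'}-\varphi_{ab'}-\varphi_{a'b}=\Big(\frac1a-\frac1{a'}\Big)\Big(\frac1{b'}-\frac1b\Big)>0.$$
In the affine case with $(a',b)=(m,n)$ we omit the last addition. This affects no margin and lowers the cost further. As the set of possible costs is discrete and non-negative, finitely many such moves lead to a standard array.

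For uniqueness, let $\mu$ be standard and $(a,b)\in P$. A chain cannot meet both $\{i\le a,\ j>b\}$ and $\{i>a,\ j\le b\}$. Hence
$$\sum_{i\le a,\ j\le b}\mu_{ij}=\min(r_1+\dots+r_a,\ s_1+\dots+s_b),$$
where in the affine case we read $r_m=s_n=\infty$. These partial sums determine $\mu$.
\end{proof}

Thus $\mu\mapsto x(\mu)$ is a bijection from standard admissible arrays to monomials not involving $x_0$.

\subsection{Staircases}
A \emph{staircase} is a sequence $\gamma=(\gamma_2,\dots,\gamma_N)$ of cells $\gamma_k=(a_k,b_k)$, with $\gamma_2=(1,1)$ and $\gamma_N=(m,n)$, in which each step raises one coordinate by $1$. So $a_k+b_k=k$. We speak of \emph{$a$-steps} and \emph{$b$-steps}. A \emph{corner} of $\gamma$ is a cell that is entered by a $b$-step and left by an $a$-step.

Write $\gamma\le\gamma'$ if $a_k\le a_k'$ for all $k$, and put $|\gamma|=\sum_k a_k$. The componentwise maximum of the sequences $(a_k)$ of two staircases again defines a staircase. Therefore, for a standard array $\mu$, there is a largest staircase $\gamma(\mu)$ containing $\supp\mu$.

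\begin{lemma}\label{lem:corner}
Let $\gamma$ be a staircase containing $\supp\mu$. Then $\gamma=\gamma(\mu)$ if and only if $\mu$ is positive at every corner of $\gamma$.
\end{lemma}

\begin{proof}
If $\mu$ vanishes at a corner $(a,b)$, replacing that cell by $(a+1,b-1)$ gives a larger staircase containing $\supp\mu$.

Conversely, let $\gamma'>\gamma$ contain $\supp\mu$, and take a maximal interval of indices $k$ with $a_k'>a_k$. The staircase $\gamma$ enters this interval by a $b$-step and leaves it by an $a$-step, so it has a corner there. This corner is not on $\gamma'$, so $\mu$ vanishes at it.
\end{proof}

\subsection{Box arrays}
For a staircase $\gamma$, put
$$B_k(\gamma)=\begin{cases}\{1,\dots,a_kb_k\}&\text{if $\gamma_k$ is a corner},\\ \{0,\dots,a_kb_k-1\}&\text{otherwise.}\end{cases}$$

\begin{definition}
A \emph{box array for $\gamma$} is an admissible array $\beta$ supported on $\gamma$ whose entry $\beta_k$ at $\gamma_k$ lies in $B_k(\gamma)$ for all $2\le k\le L$.
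\end{definition}

By Lemma \ref{lem:corner}, a box array $\beta$ for $\gamma$ satisfies $\gamma(\beta)=\gamma$.

\begin{lemma}\label{lem:box}
The formula
\begin{equation}\label{eqn:decomposition}
\mu=\beta+\sum_{k=2}^L\nu_k\,\delta_{\gamma(\beta)_k}
\end{equation}
gives a bijection from pairs $(\beta,\nu)$, with $\beta$ a box array and $\nu_2,\dots,\nu_L\in\bZ_{\ge0}$, to standard admissible arrays $\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:corner}, the array in \eqref{eqn:decomposition} has $\gamma(\mu)=\gamma(\beta)$. Conversely, given $\mu$, take $\gamma=\gamma(\mu)$ and divide the entry at $\gamma_k$ by $a_kb_k$, with remainder in $B_k(\gamma)$. The quotient is non-negative by Lemma \ref{lem:corner}. The array of remainders is admissible because each $\delta_{(a,b)}$ is.
\end{proof}

\section{Permutations and box arrays}\label{sec:perm}
In this section, we construct a bijection from $\cE_{m,n}$ to the set of box arrays, in both cases.

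\subsection{Insertion codes}
Let $\pi\in\cE_{m,n}$. For $2\le k\le N$, let $\pi^{(k)}$ be the subword of $\pi$ formed by the letters $1,\dots,k-1$. Suppose that it has $a_k-1$ ascents and $b_k-1$ descents. The word $\pi^{(k+1)}$ arises by inserting the letter $k$ into one of the $k$ slots of $\pi^{(k)}$. There are two kinds of slots.
\begin{itemize}
\item The descents and the right end give $b_k$ slots. Inserting there raises the number of ascents by one.
\item The ascents and the left end give $a_k$ slots. Inserting there raises the number of descents by one.
\end{itemize}
So the cells $\gamma_k=(a_k,b_k)$ form a staircase $\gamma$. For $2\le k\le N-1$, put
$$w_k(\gamma)=\begin{cases}b_k&\text{if $\gamma_k\to\gamma_{k+1}$ is an $a$-step},\\ a_k&\text{if $\gamma_k\to\gamma_{k+1}$ is a $b$-step}.\end{cases}$$
Let $j_k\in\{1,\dots,w_k(\gamma)\}$ be the position, counted from the left, of the chosen slot among the slots of its kind. The word $\pi$ is recovered by performing the insertions. Hence
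\begin{equation}\label{eqn:code}
\pi\longmapsto(\gamma;\,j_2,\dots,j_{N-1})
\end{equation}
is a bijection from $\cE_{m,n}$ to the set of staircases equipped with integers $1\le j_k\le w_k(\gamma)$.

\subsection{The affine case}
We define entries $\beta_2,\dots,\beta_{N-1}$ along $\gamma$, in this order.

If $\gamma_k\to\gamma_{k+1}$ is an $a$-step, then $\gamma_k$ is the last cell of $\gamma$ in the active row $a_k$. Given the earlier entries, admissibility of this row prescribes $\beta_k$ modulo $a_k$. The set $B_k(\gamma)$ consists of $a_kb_k$ consecutive integers, so exactly $b_k=w_k(\gamma)$ of its elements qualify. If the step is a $b$-step, then in the same way admissibility of column $b_k$ leaves exactly $a_k=w_k(\gamma)$ values. In either case, let $\beta_k$ be the $j_k$-th smallest of these values.

We set $v_\pi=x(\beta)\in\bar S$.

\subsection{The graded case}
Here we define the entries in the opposite order, $\beta_N,\dots,\beta_3$, and set $\beta_2=0$.

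If $\gamma_k\to\gamma_{k+1}$ is an $a$-step, then $\gamma_{k+1}$ is the first cell of $\gamma$ in row $a_{k+1}$. Given the entries of larger index, admissibility of this row leaves exactly $b_{k+1}=b_k=w_k(\gamma)$ values in $B_{k+1}(\gamma)$. If the step is a $b$-step, admissibility of column $b_{k+1}$ leaves exactly $a_{k+1}=a_k=w_k(\gamma)$ values. Let $\beta_{k+1}$ be the $j_k$-th smallest of these values.

We set $u_\pi=x(\beta)\in R$. Its degree is
$$\deg u_\pi=\sum_{k=3}^N\frac{k\,\beta_k}{a_kb_k}.$$

\begin{proposition}\label{prop:bijection}
In both cases, $\pi\mapsto\beta$ is a bijection from $\cE_{m,n}$ to the set of box arrays.
\end{proposition}

\begin{proof}
Fix $\gamma$. In the affine case, $\gamma$ leaves each active row and each active column exactly once. So the procedure imposes each admissibility condition exactly once, and the choices of $(j_k)$ list all box arrays for $\gamma$ without repetition.

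In the graded case, $\gamma$ enters each row $a\ge2$ and each column $b\ge2$ exactly once. Row $1$ and column $1$ impose no condition, and $B_2(\gamma)=\{0\}$. So the same conclusion holds.

A box array determines its staircase, so the claim follows from \eqref{eqn:code}.
\end{proof}

\begin{example}
For $m=n=2$ we obtain
$$
\begin{array}{c|cccc}
\pi&312&132&231&213\\ \hline
u_\pi&1&x_{-2}x_2&x_{-1}^2x_2&x_{-2}x_{-1}^2x_2^2\\
v_\pi&1&x_1&x_{-1}&x_{-1}^2
\end{array}
$$
and $H_{2,2}(q)=1+q^2+q^3+q^5$. Here $(\bar\theta_1,\bar\theta_2,\bar\theta_3)=(x_0,\ x_{-1}x_1,\ x_{-1}^2+x_1^2)$.
\end{example}

\section{The basis theorems}\label{sec:bases}
In this section, we prove Theorems \ref{thm:graded} and \ref{thm:affine}, first for the forms \eqref{eqn:theta} and then for generic forms.

\subsection{Triangularity}
For a standard admissible array $\mu$, define
$$\key x(\mu)=\big(\Phi(\mu),\,|\gamma(\mu)|\big).$$
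We order keys lexicographically. The set of keys is well-ordered.

\begin{lemma}\label{lem:triangular}
Let $\mu$ be standard and admissible, let $2\le k\le L$, and put $\mu'=\mu+\delta_{\gamma(\mu)_k}$. Then $\mu'$ is standard, $\gamma(\mu')=\gamma(\mu)$, and $\key x(\mu')=\key x(\mu)+(k-1,0)$. Moreover,
$$t_k\,x(\mu)=x(\mu')+(\text{monomials of smaller key}).$$
\end{lemma}

\begin{proof}
The terms of $t_k\,x(\mu)$ are the monomials $x(\mu+\delta_{(a,b)})$ with $a+b=k$. Each array $\mu+\delta_{(a,b)}$ has cost $\Phi(\mu)+k-1$. If it is not standard, its standard form has smaller cost by Lemma \ref{lem:standard}.

If it is standard, then its staircase contains $\supp\mu$, and so is at most $\gamma(\mu)$. Equality holds exactly when $(a,b)$ lies on $\gamma(\mu)$, that is, when $(a,b)=\gamma(\mu)_k$.
\end{proof}

\begin{theorem}\label{thm:free}
The products $u_\pi\theta_1^{\nu_1}\cdots\theta_N^{\nu_N}$ form a basis of $R$. The products $v_\pi\bar\theta_1^{\nu_1}\cdots\bar\theta_{N-1}^{\nu_{N-1}}$ form a basis of $\bar S$. Here $\pi\in\cE_{m,n}$ and $\nu_k\in\bZ_{\ge0}$.
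\end{theorem}

\begin{proof}
Each of the two rings is a polynomial ring in $x_0=\theta_1$ over the span of the monomials not involving $x_0$. It suffices to treat that span.

Let $\beta$, $\nu$ and $\mu$ be as in \eqref{eqn:decomposition}. By Lemma \ref{lem:triangular}, every term of $t_k$ times a monomial of key $\kappa$ has key at most $\kappa+(k-1,0)$, and exactly one term attains this bound. Induction on $\sum\nu_k$ gives
$$x(\beta)\prod_{k=2}^Lt_k^{\nu_k}=x(\mu)+(\text{monomials of smaller key}).$$
By Lemmas \ref{lem:standard} and \ref{lem:box}, each monomial occurs exactly once as the leading term $x(\mu)$. The products on the left are therefore linearly independent, and they span because the keys are well-ordered. Now apply Proposition \ref{prop:bijection}.
\end{proof}

The change of basis is unitriangular with integer entries, so Theorem \ref{thm:free} holds with any commutative ring in place of $\bC$. It gives
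\begin{equation}\label{eqn:hilbert}
\sum_{k\ge0}(\dim R_k)\,q^k=\frac{H_{m,n}(q)}{(1-q)(1-q^2)\cdots(1-q^N)}.
\end{equation}

\subsection{Generic forms}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Choose $D\ge N$ with $\deg u_\pi\le D$ for all $\pi$. By Theorem \ref{thm:free}, the algebra $R$ is generated in degrees at most $D$.

Let $g\in R_1\times\dots\times R_N$. By \eqref{eqn:hilbert}, the number of formal products $u_\pi g^\nu$ of degree $j$ is $\dim R_j$. Let $\Delta_j(g)$ be the determinant of these products with respect to the monomial basis of $R_j$, and put $\Delta=\Delta_0\Delta_1\cdots\Delta_{2D}$. This is a polynomial in $g$, and $\Delta(\theta)\neq0$.

Suppose that $\Delta(g)\ne0$. Then $R/(g)$ is spanned by the $u_\pi$ in degrees at most $2D$. In particular it vanishes in degrees $D+1,\dots,2D$. Any product of generators of degree greater than $2D$ has a subproduct with degree in this range, so $R/(g)$ vanishes in all degrees greater than $D$. Thus the $u_\pi$ span $R/(g)$. By induction on the degree, the products $u_\pi g^\nu$ span every $R_j$. Counting shows that they form a basis, which is the assertion.
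\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let $U\subset R_1\times\dots\times R_{N-1}$ be the affine open set on which $\Delta(g_1,\dots,g_{N-1},\theta_N)\ne0$. It is smooth and irreducible, and it contains $(\theta_1,\dots,\theta_{N-1})$. Let $\cO$ be its coordinate ring, let $g_k\in\cO\otimes R_k$ be the universal forms, and put
$$Q=(\cO\otimes\bar S)/(\bar g_1,\dots,\bar g_{N-1}).$$

We first show that $Q$ is a finite $\cO$-module. The determinants $\Delta_j$ with $j\le2D$ are units of $\cO$. So the preceding spanning argument, carried out over $\cO$, shows that the $u_\pi$ generate $\cO\otimes R$ as a module over $\cO[g_1,\dots,g_{N-1},\theta_N]$. Since $\bar\theta_N=1$, the image of $\cO\otimes R$ in $Q$ is a subring that is finite over $\cO$. For $-m<j<n$, this subring contains $x_j^N$, which is the image of the monomial
$$x_j^N\,x_{-m}^{-(n-j)}\,x_n^{-(m+j)}\,\theta_N^{\,N}\in R.$$
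Hence $Q$ is finite over $\cO$.

The scheme $\operatorname{Spec}Q$ is cut out of $U\times\mathbb A^{N-1}$ by $N-1$ equations and is finite over $U$. It is therefore a complete intersection of pure dimension $\dim U$, and in particular Cohen--Macaulay. A finite morphism from such a scheme to the smooth variety $U$ is flat \cite[Theorem 23.1]{Mat}. So $Q$ is locally free over $\cO$. By Theorem \ref{thm:free}, the $v_\pi$ form a basis of its fiber at $(\theta_1,\dots,\theta_{N-1})$. They therefore form a basis of the fiber at every point of a Zariski open neighborhood.
\end{proof}

\begin{remark}\label{rem:constant}
Suppose that Sturmfels's conjecture holds for all pairs $(m',n')$ with $m'\le m$ and $n'\le n$. Then at a common zero of $c_1,\dots,c_N$, the exponents occurring in $f$ are all positive or all negative, so every element of $R$ of positive degree vanishes there. Thus $c_1,\dots,c_N$ is a homogeneous system of parameters of $R$. As $R$ is Cohen--Macaulay, it is a regular sequence. By \eqref{eqn:hilbert}, the Hilbert series of $R/(c_1,\dots,c_N)$ is then $H_{m,n}(q)$.
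\end{remark}

\section{Values at roots of unity}\label{sec:roots}
In this section, we prove Theorem \ref{thm:roots} by computing the leading pole of \eqref{eqn:hilbert} at $\zeta$. The case $d=1$ is the equality $H_{m,n}(1)=|\cE_{m,n}|$. We assume $d\ge2$ and put $r=N/d$.

\subsection{An integral formula}
For a finite set $J$ of at least two nonzero integers, define
$$I(J)=\frac1{2\pi}\int_\bR\prod_{j\in J}\frac1{1-\mathrm{i}jt}\,dt.$$
If all elements of $J$ have the same sign, the poles lie in one half-plane and $I(J)=0$.

\begin{lemma}\label{lem:integral}
If $\gcd(m,d)>1$, then $H_{m,n}(\zeta)=0$. If $\gcd(m,d)=1$, then
$$H_{m,n}(\zeta)=d^{\,r}\,r!\;I(\{-m,-m+d,\dots,n\}).$$
\end{lemma}

\begin{proof}
For $|q|<1$, the left-hand side of \eqref{eqn:hilbert} equals
$$F(q)=\frac1{2\pi\mathrm{i}}\oint_{|z|=1}\ \prod_{j=-m}^n\frac1{1-qz^j}\,\frac{dz}z.$$
Put $q=\zeta e^{-\epsilon}$ and let $\epsilon\to0^+$. Since $\prod_{l=1}^{d-1}(1-\zeta^l)=d$, we have $\prod_{k=1}^N(1-q^k)\sim d^{\,2r}r!\,\epsilon^r$. Therefore
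\begin{equation}\label{eqn:limit}
H_{m,n}(\zeta)=d^{\,2r}r!\,\lim_{\epsilon\to0^+}\epsilon^rF(\zeta e^{-\epsilon}).
\end{equation}

For $|z_0|=1$, let $J(z_0)=\{j:-m\le j\le n,\ \zeta z_0^j=1\}$. This set does not contain $0$, and it is non-empty for only finitely many $z_0$. Away from these points the integrand is uniformly bounded.

If $J(z_0)\neq\emptyset$, then $z_0$ is a root of unity whose order $d'$ is a multiple of $d$, and $J(z_0)$ lies in one residue class modulo $d'$. Hence $|J(z_0)|\le r+1$. Equality holds if and only if $d'=d$ and $z_0^m=\zeta$. Such a point $z_0$ exists if and only if $\gcd(m,d)=1$. It is then unique, and $J(z_0)=\{-m,-m+d,\dots,n\}$.

On a small fixed arc $z=z_0e^{\mathrm{i}\phi}$, the integrand is $O\big((\epsilon+|\phi|)^{-|J(z_0)|}\big)$. If $|J(z_0)|\le r$, the arc contributes $O(\epsilon^{1-r}\log\epsilon^{-1})=o(\epsilon^{-r})$. This proves the first assertion.

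If $|J(z_0)|=r+1$, substitute $\phi=\epsilon t$. By dominated convergence, $\epsilon^r$ times the contribution of the arc tends to
$$I(J(z_0))\prod_{j\notin J(z_0)}\frac1{1-\zeta z_0^j}=d^{-r}\,I(J(z_0)).$$
Here we used that, as $j$ runs between two consecutive elements of $J(z_0)$, the numbers $\zeta z_0^j$ run through the non-trivial $d$-th roots of unity. The second assertion now follows from \eqref{eqn:limit}.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
The recursion \eqref{eqn:recursion} preserves the class of $m$ modulo $d$. So $A_d(m,n)=0$ when $\gcd(m,d)>1$, in agreement with Lemma \ref{lem:integral}.

Suppose that $\gcd(m,d)=1$, and let $J=\{-m,-m+d,\dots,n\}$. If $r=1$, the residue at $t=\mathrm{i}/m$ gives $I(J)=1/N$. Hence $H_{m,n}(\zeta)=1=A_d(m,n)$.

If $r\ge2$, the identity $m(1-\mathrm{i}nt)+n(1+\mathrm{i}mt)=N$ gives
$$N\,I(J)=m\,I(J\setminus\{n\})+n\,I(J\setminus\{-m\}).$$
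Multiply by $d^{\,r-1}(r-1)!$ and apply Lemma \ref{lem:integral}. We obtain
$$H_{m,n}(\zeta)=m\,H_{m,n-d}(\zeta)+n\,H_{m-d,n}(\zeta).$$
Neither $m-d$ nor $n-d$ is zero, since $m$ and $n$ are prime to $d$. If one of them is negative, the corresponding set consists of integers of one sign, and the term is zero. This is the recursion \eqref{eqn:recursion}, and the theorem follows by induction on $r$.
\end{proof}

\end{document}
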